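\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\xf}{x_{\scriptscriptstyle F}}
\newcommand{\as}{\alpha_{\scriptscriptstyle S}}
\newcommand{\me}[3]{\langle{\cal O}^{#1}_{#2}(#3)\rangle}

\begin{document}
\begin{center}
{\large\bf Gluon-fusion Contributions to $\xf$ Distributions\\
in $\chi_J$ Hadro- and Photo-production.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In NRQCD the $\chi_1$ is first produced by gluon fusion at order $\as^2v^9$,
through matrix elements which have so far been estimated only by their
scaling. We compute them in the regime $mv^2\ll\Lambda\ll mv$ of potential
NRQCD. The colour-antisymmetric part of each $\chi_J$ cross section is fixed
by the octet matrix elements of the $J/\psi$ and the wavefunctions at the
origin. For gluon fusion this gives
$\sigma(\chi_1)/\sigma(J/\psi)\ge9|R'(0)|^2/(5m^2|R(0)|^2)$ at every $\xf$.
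If the soft fields are also taken to be Gaussian, with arbitrary spectrum,
all remaining terms follow. The ratio is then 0.11--0.13 in gluon fusion and
seven to nine times smaller in photo-production, with no new fitted parameter.
The spin-counting value $\sigma(\chi_1)/\sigma(\chi_2)=3/5$ becomes an upper
bound. We also obtain the polarisation of the $\chi_1$.
\end{abstract}

\section{Introduction}

Fixed target experiments see the $\chi_1$ and $\chi_2$ at comparable rates.
HERA-B, for example, finds $\sigma(\chi_1)/\sigma(\chi_2)=0.57\pm0.23$
\cite{herab}. Yet two on-shell gluons cannot fuse into a $\chi_1$ alone
\cite{ly}. The heavy quark pair must radiate as it binds. The purpose of this
paper is to calculate the rate at which this happens.

In non-relativistic QCD (NRQCD) \cite{bbl}, a quarkonium cross section is a
sum of short-distance coefficients times matrix elements
$\me{H}{\alpha}{{}^{2S+1}L_J}$. These describe the conversion of a pair in the
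colour representation $\alpha$ into the meson $H$. They are ordered in powers
of the velocity, $v$, of a quark of mass $m$. Gluon fusion at order $\as^2$
yields the $\chi_0$ and $\chi_2$ at order $v^5$, the $J/\psi$ at order $v^7$,
and the $\chi_1$ only at order $v^9$.

Gupta and Sridhar \cite{gs} stressed the importance of these last terms in
their study of $\xf$ distributions. Taking the new matrix elements to scale as
$2J+1$, they argued that $\sigma(\chi_1)/\sigma(\chi_2)=3/5$. They also argued
that $\sigma(\chi)/\sigma(J/\psi)$ is nearly the same in photo- and
hadro-production. Gupta and Mathews \cite{gm} then computed the short-distance
amplitudes. Their $\chi_1$ cross section contains nine unknown matrix
elements. Estimates from the scaling rules give a $\chi_1/\chi_2$ ratio near
$1/3$ \cite{frl} (see also \cite{beneke}). The detailed fixed target analyses
at leading \cite{br} and next-to-leading order \cite{maltoni} leave these
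terms out.

More recently, Brambilla, Chung, Vairo and Wang \cite{bcv,bcvw} have used
potential NRQCD to write the {\sl leading\/} octet matrix elements of the
$\chi_J$ and $J/\psi$ as products of wavefunctions at the origin and universal
gluon correlators (see also \cite{cv}). We take this idea from them and carry
it to the sub-leading $\chi_J$ matrix elements, for which we know of no
earlier calculation. The terms with one soft field turn out to need no new
correlator.

We make the following assumptions.
\begin{itemize}
\item[(A)] Leading-twist NRQCD factorisation holds for cross sections
  integrated over transverse momentum, with matrix elements invariant under
  rotations and parity. This is also assumed in \cite{gs,gm,br}.
\item[(B)] The energy $\Lambda$ of the radiated fields satisfies
  $mv^2\ll\Lambda\ll mv$, and the singlet meson does not rescatter on them. We
  keep the leading term in this regime.
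\item[(C)] The soft fields are Gaussian. This is a model assumption, familiar
  from the stochastic vacuum \cite{svm}. It is used only for terms with two
  fields.
\end{itemize}
For inequalities we define the matrix elements with a cutoff, so that they are
non-negative. Section 2 lists the channels and their amplitudes. The cross
sections are evaluated in Section 3. Their consequences and limitations are
discussed in Section 4.

\section{Cross Sections}

We write the gluon fusion part of the $\xf$ distribution for direct production
of $H$ as
\begin{equation}
 {d\sigma(H)\over d\xf}={5\pi^3\as^2\over384\,m^5}\,{\cal L}_g\,\Sigma(H),
 \qquad
 {\cal L}_g={x_+g_P(x_+)\,x_-g_T(x_-)\over\sqrt{\xf^2+4\tau}}.
\label{xf}
\end{equation}
Here $g_P$ and $g_T$ are the gluon densities of the projectile and target,
$\tau=4m^2/S$, and $2x_\pm=\sqrt{\xf^2+4\tau}\pm\xf$. The normalisation is such
that\footnote{The coefficient in eq.\ (\ref{xf}) is that of \cite{br}. The one
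tabulated in \cite{gs} is larger by a factor of 8.}
\begin{equation}
 \Sigma(J/\psi)=\Theta=\Theta_M+7\Theta_E,\quad
 \Theta_M=\me{J/\psi}{8}{{}^1S_0},\quad
 \Theta_E={\me{J/\psi}{8}{{}^3P_0}\over m^2}.
\label{theta}
\end{equation}
Two ratios of leading matrix elements will appear:
\begin{equation}
 \rho={\me{\chi_1}{1}{{}^3P_1}\over m^2\me{J/\psi}{1}{{}^3S_1}}
     ={3|R'(0)|^2\over m^2|R(0)|^2},\qquad
 \eta={\me{\chi_1}{8}{{}^3S_1}\over\me{J/\psi}{1}{{}^3S_1}}.
\label{ratios}
\end{equation}
$R(0)$ refers to the radial wavefunction of the $J/\psi$, and $R'(0)$ to that
of the $\chi$.

Let ${\bf q}$ be the relative momentum of the pair, and let the gluons have
colours $a,b$ and move along the $z$ axis. To the order needed, the Born
amplitude between Pauli spinors is proportional to \cite{gm}
\begin{equation}
 \left({1\over2}\{T^a,T^b\}+{q_z\over2m}[T^a,T^b]\right)
 \left(t_0+{q_i\,t_{is}\,\sigma_s\over m}+\cdots\right).
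\label{born}
\end{equation}
In the second factor, even powers of $q$ are spin singlet and odd powers are
spin triplet. Up to phases, the coefficients are fixed by the $J_z$ of the two
gluons:
\begin{equation}
 J_z=0:\ \ t_0=1,\ t_{is}=\delta_{is};\qquad
 J_z=2:\ \ t_0=0,\ t_{is}=2e_ie_s,
\label{hel}
\end{equation}
with ${\bf e}=(\hat x+i\hat y)/\sqrt2$. The other two helicity states are
mirror images of these.

The colour structures $\delta^{ab}$, $d^{abc}$ and $f^{abc}$ in
eq.\ (\ref{born}) are called $S$, $D$ and $F$. They do not interfere, and their
squares summed over colours are $2/3$, $5/3$ and $3$. Almost elastic
photo-production, $\gamma g\to Q\bar Q$, involves $D$ alone. With the same
normalisation to the $J/\psi$ in both processes,
\begin{equation}
 \Sigma=8\left(W_D+{9\over5}W_F+{2\over5}W_S\right),\qquad
 \Sigma^\gamma=8W_D.
\label{weights}
\end{equation}
Each $W$ is the squared amplitude for the pair to become $H$ and a light state
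$X$. It is computed with normalised spin and colour states, averaged over the
colour of the pair, and summed over $X$ and the two cases in
eq.\ (\ref{hel}). The factor 8 is the spin and colour trace of the octet
operators of \cite{bbl}.

After its creation the pair evolves with the multipole Hamiltonian
\cite{multipole}. In the gauge $A_0=0$ this is
\begin{equation}
 H={{\bf q}^2\over m}-\left[{\bf r}\cdot g{\bf E}^a
   +{c_F\over2m}(\boldsymbol\sigma_1-\boldsymbol\sigma_2)\cdot g{\bf B}^a
   \right]C^a+\cdots.
\label{ham}
\end{equation}
The labels 1 and 2 denote the quark and anti-quark, $c_F$ is the
chromomagnetic matching coefficient, and $C^a=(T_1^a-T_2^a)/2$. Between the
singlet $|1\rangle$ and the octet states $|b\rangle$, one has
$\langle1|C^a|b\rangle=\delta^{ab}/\sqrt6$ and
$\langle c|C^a|b\rangle=d^{abc}/2$. We call the two interactions shown E1 and
M1.

The radiation takes a time $1/\Lambda$, during which the pair spreads to
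$r\sim1/q\sim(m\Lambda)^{-1/2}$. Over this time the potential has an effect of
order $(mv^2/\Lambda)^{1/2}$, which is neglected by (B). It therefore enters
only through the final wavefunction. A term in eq.\ (\ref{born}) or
(\ref{ham}) containing $m^{-n}q^jr^k$ costs $(\Lambda/m)^{w/2}$, where we call
$w=2n-j+k$ its weight. The kinetic energy has weight 0, E1 has weight 1 and M1
has weight 2. A P-wave final state needs an odd total weight.

There is one selection rule. Vertices of weight at most 3 which change the
colour representation are linear in the field strength and contain $C^a$. The
Hamiltonian is symmetric under $1\leftrightarrow2$, whereas $C^a$, ${\bf r}$,
${\bf q}$ and $\boldsymbol\sigma_1-\boldsymbol\sigma_2$ are odd. Such a vertex
therefore changes the total spin if its weight is even, and conserves it if
its weight is odd.

At weight 1, the only way to make a $\chi_J$ is the exclusive singlet process,
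in which nothing is radiated. At weight 3 the possibilities with radiation are
as follows.
\begin{itemize}
\item A source of weight 2 is followed by one E1 vertex. It must be an octet
  and a spin triplet, and so belongs to $F$.
\item A source of weight 1 is followed by one vertex of weight 2. This must be
  M1, and the source is the ${}^1P_1$ term of $F$.
\item A source of weight 1 is followed by two E1 vertices. The source is the
  ${}^3P$ term of $S$ or $D$.
\item The ${}^1S_0$ source of $S$ or $D$, of weight 0, is followed by E1 and M1
  in either order. A single vertex of weight 3 cannot change both its colour
  and its spin.
\end{itemize}
Other production operators add nothing. Those containing a field strength have
weight at least 4. A total derivative has weight 2, and could contribute only
on a ${}^3S_1$ source of weight 0. No such source occurs in eq.\ (\ref{born}),
and a boost does not generate one.

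To find the amplitudes, note that a point-like pair has a polynomial in
${\bf q}$ as its momentum-space wavefunction. In the interaction picture, an E1
vertex at time $t$ acts on it as
\begin{equation}
 V(t)=g{\bf E}(t)\cdot
   \left(-{\partial\over\partial{\bf q}}+{2it\over m}\,{\bf q}\right),
\label{vertex}
\end{equation}
with colour suppressed. Projection on the $J/\psi$ picks out the constant term,
times $\phi_0=|R(0)|/\sqrt{4\pi}$. Projection on a $\chi$ with orbital index
$l$ picks out the coefficient of $q_l$, times
$\phi_1=\sqrt{3/(4\pi)}\,|R'(0)|$. Higher powers of $q$ are suppressed by
$mv^2/\Lambda$. Define
\begin{equation}
\begin{gathered}
 {\cal E}_i={1\over m}\int_0^\infty\!dt\,gE_i,\qquad
 {\cal R}_i={2\over m}\int_0^\infty\!dt\,t\,gE_i,\qquad
 {\cal B}_i={c_F\over m}\int_0^\infty\!dt\,gB_i,\\
 {\cal G}={2\over m^2}\int_0^\infty\!dt_1\,t_1\int_{t_1}^\infty\!dt_2\;
    g{\bf E}(t_2)\cdot g{\bf E}(t_1).
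\end{gathered}
\label{fields}
\end{equation}
One E1 vertex then gives $-m{\cal E}_i\,\partial/\partial q_i+i{\cal R}_iq_i$,
and one M1 vertex turns the spin singlet into the triplet state $s$ with
amplitude ${\cal B}_s$. For two E1 vertices, the coefficient of $q_l$ in
$V(t_2)V(t_1)\,q_i/m$ is
\begin{equation}
 -{2ig^2\over m^2}\Big[t_2E_l(t_2)E_i(t_1)+t_1E_i(t_2)E_l(t_1)
   +t_1\delta_{li}\,{\bf E}(t_2)\cdot{\bf E}(t_1)\Big].
\end{equation}
The colour factor is $d^{abc}/(2\sqrt6)$ for an octet source and
$\delta^{bc}/6$ for a singlet. Both are symmetric in the two fields, so the
first two terms join into a time-ordered product. The integral over $t_2>t_1$
is $-i{\cal M}_{li}$, where
\begin{equation}
 {\cal M}_{li}={\rm T}[{\cal R}_l\,{\cal E}_i]+\delta_{li}\,{\cal G}.
\label{two}
\end{equation}
All the amplitudes are collected in Table \ref{tb.amp}. By parity, those with
an M1 vertex do not interfere with those without.

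\begin{table}[t]\begin{center}
\begin{tabular}{|c|c|c|c|c|}\hline
 $H$ & Colour & Source & Vertices & Amplitude\\ \hline
 $J/\psi$ & $D$ & ${}^1S_0$ & M1 & $\phi_0\,t_0\,{\cal B}_s$\\
 $J/\psi$ & $D$ & ${}^3P$ & E1 & $\phi_0\,{\cal E}_it_{is}$\\ \hline
 $\chi$ & $S$ & ${}^3P$ & none & $\phi_1\,t_{ls}/m$\\
 $\chi$ & $F$ & ${}^1P_1$ & M1 & $\phi_1\,t_0\,\hat z_l{\cal B}_s/m$\\
 $\chi$ & $F$ & ${}^3S$, ${}^3D$ & E1 &
   $\phi_1(\hat z_l\,{\cal E}_it_{is}+{\cal E}_zt_{ls})/m$\\
 $\chi$ & $S$, $D$ & ${}^1S_0$ & E1, M1 &
   $\phi_1\,t_0\,{\rm T}[{\cal R}_l{\cal B}_s]$\\
 $\chi$ & $S$, $D$ & ${}^3P$ & E1, E1 & $\phi_1\,{\cal M}_{li}t_{is}$\\ \hline
\end{tabular}\end{center}
\caption{The gluon fusion channels and their amplitudes, without colour factors
and overall phases. The orbital and spin indices of the meson are $l$ and $s$.}
\label{tb.amp}\end{table}

Let $N_E$, $N_R$ and $N_B$ be the squared matrix elements of one colour and
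Cartesian component of ${\cal E}$, ${\cal R}$ and ${\cal B}$, summed over $X$.
The Wilson line which makes an octet source gauge invariant is understood. The
colour factor for one vertex is $1/6$. Applied to the leading matrix elements,
these rules give $\me{J/\psi}{1}{{}^3S_1}=18\phi_0^2$ and
\begin{equation}
 \Theta_M=4\phi_0^2N_B,\qquad \Theta_E={4\over3}\phi_0^2N_E,\qquad
 \me{\chi_1}{8}{{}^3S_1}=4\phi_1^2N_R.
\label{known}
\end{equation}
These agree with \cite{bcv,bcvw}, which checks the method. The correlators
${\cal E}_{00}$ and $c_F^2{\cal B}_{00}$ of \cite{bcvw} are $24m^2N_E$ and
$24m^2N_B$, and the P-wave correlator of \cite{bcv} is $6m^2N_R$. The first two
lines of Table \ref{tb.amp} give $8W_D=(4/3)\phi_0^2(3N_B+7N_E)$, which is
eq.\ (\ref{theta}).

\section{Results}

The $\chi_0$, $\chi_1$ and $\chi_2$ are the trace, antisymmetric and traceless
symmetric parts of the tensors in Table \ref{tb.amp}. We write their squared
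norms as triples, in this order. The exclusive channel gives the familiar
singlet result
\begin{equation}
 \Sigma_{\rm ex}={8\over45}\,\rho\,\me{J/\psi}{1}{{}^3S_1}\;(3,0,4).
\label{excl}
\end{equation}
We assign to $\Sigma_{\rm ex}$ all corrections in which nothing is radiated,
and do not compute them. They leave it non-negative, and by the Landau-Yang
theorem they leave its $\chi_1$ entry zero.

Consider next the amplitude $F$. By rotational invariance, the sum over $X$
amounts to replacing the field by a unit vector $n$, summing over
$n=\hat x,\hat y,\hat z$, and multiplying by $N_B$ or $N_E$. The resulting
tensors are decomposed in Table \ref{tb.norm}. The sums are $(1/3,1,5/3)$ for
M1 and $(16/3,3,23/3)$ for E1. The common factor, from eq.\ (\ref{weights}), is
$(72/5)(1/6)\phi_1^2/m^2$. Eliminating $N_B$ and $N_E$ by eq.\ (\ref{known}),
we find
\begin{equation}
 \Sigma_F={\rho\over5}\Big[(1,3,5)\,\Theta_M+(48,27,69)\,\Theta_E\Big].
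\label{resF}
\end{equation}
This result does not use (C). It holds however strongly the soft fields
interact, because the same operators ${\cal E}$ and ${\cal B}$ produce the
$J/\psi$ and the $\chi_J$. It includes the interference of the ${}^3S_1$ and
${}^3D_1$ sources.

\begin{table}[t]\begin{center}
\begin{tabular}{|c|c|c|c|}\hline
 Channel & Tensor & $n=\hat x$ and $\hat y$ & $n=\hat z$\\ \hline
 M1, $J_z=0$ & $\hat z_ln_s$ & $(0,1,1)$ & $(1/3,0,2/3)$\\
 E1, $J_z=0$ & $\hat z_ln_s+n_z\delta_{ls}$ & $(0,1,1)$ & $(16/3,0,2/3)$\\
 E1, $J_z=2$ & $2(n\cdot e)\hat z_le_s+2n_ze_le_s$ & $(0,2,2)$ & $(0,0,4)$\\
 \hline
\end{tabular}\end{center}
\caption{The $(\chi_0,\chi_1,\chi_2)$ content of the amplitude $F$. The third
column is the sum over the two transverse directions.}
\label{tb.norm}\end{table}

We now turn to the terms with two fields. Let $u_0$, $u_1$ and $u_2$ be the
squared matrix elements of a normalised component of the trace, antisymmetric
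and traceless symmetric parts of ${\cal M}$, summed over radiated states $X$.
Different components do not interfere.

For $J_z=0$ the final tensor is ${\cal M}$ itself, and gives
$(u_0,3u_1,5u_2)$. For $J_z=2$ it is $2({\cal M}e)_le_s$, so the spin has
$s_z=1$. The orbital states $l_z=1,0,-1$ then occur with weights
\begin{equation}
 {4u_0\over3}+2u_1+{2u_2\over3},\qquad 2(u_1+u_2),\qquad 4u_2.
\label{lz}
\end{equation}
The Clebsch-Gordan coefficients divide these in the proportions $(0,0,1)$,
$(0,1/2,1/2)$ and $(1/3,1/2,1/6)$ respectively. The total is
\begin{equation}
 {1\over3}\,\big(3u_0+4u_2,\ \ 12u_1+9u_2,\ \ 4u_0+9u_1+22u_2\big).
\label{general}
\end{equation}
This linear map is invertible, so the result is proportional to $(1,3,5)$ only
if $u_0=u_1=u_2$. Spin symmetry does not require this equality. By itself, it
allows the $\chi_1/\chi_2$ ratio in this channel to lie anywhere between 0 and
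$4/3$. The $2J+1$ rule used in \cite{gs} is thus a further dynamical
assumption.

To evaluate the $u$'s we use (C). We take the fields to be independent of the
colour of the source and linear in oscillators,
\begin{equation}
 gE_i^a(t)=\int_0^\infty d\omega\,\sqrt{\mu(\omega)}\;
    a_i^{a\dagger}(\omega)\,e^{i\omega t}+{\rm h.c.},
\end{equation}
with an arbitrary spectrum $\mu\ge0$ for which the moments
$\mu_n=\int d\omega\,\mu\,\omega^{-n}$, $n=2,3,4$, are finite. Then
$N_E=\mu_2/m^2$ and $N_R=4\mu_4/m^2$. The magnetic field has its own spectrum,
and its quanta are orthogonal to these by parity. A product of two fields
creates either nothing, which belongs to $\Sigma_{\rm ex}$, or two quanta.

Each component of ${\rm T}[{\cal R}_l{\cal B}_s]$ therefore has squared norm
$N_RN_B$, and the ${}^1S_0$ source gives $(1,3,5)N_RN_B$. In ${\cal M}$ the two
quanta are identical bosons. Doing the time integrals and symmetrising, we
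obtain the two-quantum wavefunctions
\begin{equation}
 {\rm T}[{\cal R}_l{\cal E}_i]:\ \
   -{2i\over m^2}\,{\omega_2\pm\omega_1\over\omega_1^2\omega_2^2},\qquad
 {\cal G}:\ \ -{2i\over m^2}\,{1\over\omega_1\omega_2(\omega_1+\omega_2)}.
\label{wf}
\end{equation}
The upper sign is for the symmetric components and the lower for the
antisymmetric. The effect of ${\cal G}$ in eq.\ (\ref{two}) is to multiply the
trace by $1+3\zeta$, where
$\zeta=\omega_1\omega_2/(\omega_1+\omega_2)^2\le1/4$. Integrating the squares
with the measure $\mu(\omega_1)\mu(\omega_2)\,d\omega_1d\omega_2/2$ gives
\begin{equation}
 (u_0,u_1,u_2)=N_RN_E\,(1+4c+9c',\ 1-c,\ 1+c),
\label{us}
\end{equation}
where
\begin{equation}
 c={\mu_3^2\over\mu_2\mu_4},\qquad
 c'={1\over2\mu_2\mu_4}\int d\omega_1d\omega_2\,
    {\mu(\omega_1)\mu(\omega_2)\over\omega_1^3\omega_2^3}\,\zeta.
\end{equation}
The Cauchy-Schwarz inequality and the bound on $\zeta$ imply
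\begin{equation}
 0\le c\le1,\qquad 0\le c'\le c/8.
\label{cbound}
\end{equation}

The squared colour factors for two vertices are $5/72$ for an octet source and
$2/9$ for a singlet. In eq.\ (\ref{weights}) they combine to
$5/72+4/45=19/120$, so the singlet source is the larger of the two. We insert
eq.\ (\ref{us}) in eq.\ (\ref{general}), and use eq.\ (\ref{known}), which gives
$\phi_1^2N_R=9\eta\phi_0^2/2$. The result is
\begin{equation}
 \Sigma(\chi_J)=\Sigma_{\rm ex}+\Sigma_F+{57\over40}\,\eta\,Z,\qquad
 \Sigma^\gamma(\chi_J)={5\over8}\,\eta\,Z,
\label{main}
\end{equation}
with
\begin{equation}
 Z=(1,3,5)\,\Theta+(16c+27c',\ -3c,\ 29c+36c')\,\Theta_E.
\label{zdef}
\end{equation}
Eqs.\ (\ref{resF}) and (\ref{main}) are our main results.

The $\chi_1$ has no exclusive term, so its cross section is complete at this
order. The luminosity cancels in the ratio to the direct $J/\psi$, and at every
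$\xf$ and $\sqrt S$
\begin{equation}
 \kappa\equiv{d\sigma(gg\to\chi_1)\over d\sigma(gg\to J/\psi)}
   ={3\over5}\,\rho\,(1+2\xi)+{171\over40}\,\eta\,(1-c\,\xi),
 \qquad \xi={\Theta_E\over\Theta}.
\label{kappa}
\end{equation}
The corresponding ratio in photo-production is
$\kappa^\gamma=(15/8)\,\eta\,(1-c\,\xi)$. Since $0\le\xi\le1/7$, the poorly known
division of $\Theta$ between its two terms matters little. The unknown spectrum
changes only the second term of $\kappa$, and by at most one part in seven.

The polarisation follows from the same tensors. All the antisymmetric parts in
Table \ref{tb.norm} have $J_z=\pm1$. In the two-field terms, the $\chi_1$ with
$J_z=0$ receives $N_RN_B$ from the ${}^1S_0$ source. From the ${}^3P$ source it
receives $u_1+2u_2$, where the second term comes from $l_z=-1$ in
eq.\ (\ref{lz}). The fraction of $\chi_1$ with $J_z=0$ is therefore
\begin{equation}
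 f_0={57\,\eta\over40\,\kappa}\,\big[1+(2+3c)\,\xi\big].
\end{equation}
In the electric dipole decay, a fraction $(1-f_0)/2$ of the daughter $J/\psi$
have $J_z=0$. Their decay leptons are distributed as $1+\lambda\cos^2\theta$
about the beam axis, with $\lambda=(3f_0-1)/(3-f_0)$.

For numerical values we take $m=1.5$ GeV, $|R(0)|^2=0.81$ GeV$^3$ and
$|R'(0)|^2=0.075$ GeV$^5$ \cite{eq}, with
$\me{\chi_1}{8}{{}^3S_1}=0.0098$ GeV$^3$ \cite{cho}. These give $\rho=0.123$
and $\eta=0.0084$. The predictions are shown in Table \ref{tb.res}. About 70\%
of $\kappa$ comes from $\Sigma_F$, which is independent of (C).

\begin{table}[t]\begin{center}
\begin{tabular}{|l|c|c|}\hline
 Quantity & Range & Assumptions\\ \hline
 $\Sigma_F(\chi_1)/\Theta$ & 0.074 to 0.095 & A, B\\
 $\kappa$ & 0.11 to 0.13 & A, B, C\\
 $\kappa^\gamma$ & 0.014 to 0.016 & A, B, C\\
 $f_0$ & 0.11 to 0.16 & A, B, C\\
 $\lambda$ & $-0.23$ to $-0.18$ & A, B, C\\ \hline
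\end{tabular}\end{center}
\caption{Predictions for the charmonium $\chi_1$. The ranges cover all allowed
values of $\xi$ and $c$. They do not include higher orders or the errors on
$\rho$ and $\eta$.}
\label{tb.res}\end{table}

\section{Discussion}

Three consequences follow.
\begin{enumerate}
\item
 Photo- and hadro-production differ even for the $\chi_1$, where there is no
 exclusive singlet term. Since $W_S\ge0$, eqs.\ (\ref{weights}) and
 (\ref{resF}) give, without assumption (C),
 \begin{equation}
  \kappa\;\ge\;\kappa-\kappa^\gamma\;\ge\;{9|R'(0)|^2\over5m^2|R(0)|^2}.
 \label{lower}
 \end{equation}
 With (C), $\kappa/\kappa^\gamma$ is between about 7 and 9. The near equality
 proposed in \cite{gs} would hold if $D$ were the only colour amplitude, but
 $D$ is the smallest of the three.
\item
 Spin counting gives an upper bound. From eq.\ (\ref{main}),
 \begin{equation}
  3\Sigma(\chi_2)-5\Sigma(\chi_1)=3\Sigma_{\rm ex}(\chi_2)
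   +\left[{72\over5}\rho+{57\over40}\eta\,(102c+108c')\right]\Theta_E,
 \end{equation}
 which is positive. Hence $\sigma(\chi_1)/\sigma(\chi_2)<3/5$ in gluon fusion.
 In photo-production, eqs.\ (\ref{cbound}) and (\ref{zdef}) give
 \begin{equation}
  {36\over137}\;\le\;{\sigma(\chi_1)\over\sigma(\chi_2)}
   ={3-3c\,\xi\over5+(29c+36c')\,\xi}\;\le\;{3\over5}.
 \label{photo}
 \end{equation}
 Both limits are sharp. The upper one is reached at $\xi=0$, and the lower one
 at $\xi=1/7$ with a spectrum concentrated at a single frequency.
\item
 These terms do not explain the measured $\chi_1/\chi_2$ ratio.
 Eq.\ (\ref{excl}) gives $\Sigma_{\rm ex}(\chi_2)=0.10$ GeV$^3$. With
 $\Theta=0.020$ GeV$^3$, as used in \cite{gs}, the gluon fusion ratio is below
 0.03. This is an order of magnitude smaller than the scaling estimate of
 \cite{frl}.

 They do matter for the $\chi_1$ yield. HERA-B finds that 18.8\% of $J/\psi$
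 come from $\chi$ decays, shared about equally between $\chi_1$ and $\chi_2$,
 and that about 73\% are direct \cite{herab}. With a $\chi_1$ branching ratio
 of 34\%, the ratio of $\chi_1$ to direct $J/\psi$ is $0.4\pm0.1$. Our $\kappa$
 is about a third of this. A full comparison must add $q\bar q$ annihilation
 and the processes of order $\as^3$ \cite{br,maltoni}, which we have not
 included.
\end{enumerate}

The main limitation is assumption (B). The scales are not widely separated for
charm, and we have not computed the corrections in $mv^2/\Lambda$ and
$\Lambda/m$. These include the effect of the meson masses on ${\cal L}_g$,
which grows near threshold and at large $\xf$. The formul\ae{} can also be
tested on excited bottomonium. For the ratio of $\chi_{b1}(2P)$ to
$\Upsilon(2S)$, the singlet matrix elements listed in \cite{br} give
$\rho=0.064$, so that $\Sigma_F/\Theta$ is 0.04 to 0.05.

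A second limitation concerns positivity. In dimensional regularisation
eq.\ (\ref{resF}) keeps its form, but matrix elements may be negative and the
inequalities need not hold. The effect on $\kappa$ can be judged from the fit
of \cite{bcvw} which has $\Theta_M=-0.048$ GeV$^3$ and $\Theta_E=0.030$
GeV$^3$. It gives $\Sigma_F(\chi_1)/\Theta=0.10$, only slightly above the range
in Table \ref{tb.res}. Its much larger $\Theta$ still leaves the gluon fusion
$\chi_1/\chi_2$ ratio below 0.15, for $c,c'\ge0$.

Finally, assumption (C) can be checked against another matrix element. Two E1
vertices turn an octet ${}^3S_1$ source into a $J/\psi$ with amplitude
$m\phi_0{\cal G}$, in agreement with \cite{bcvw}. By eq.\ (\ref{wf}) the squared
norm of ${\cal G}$ is $3c'N_RN_E$, and so
\begin{equation}
 \me{J/\psi}{8}{{}^3S_1}={135\over8}\,{\eta\over\rho}\,c'\,\Theta_E.
\end{equation}
For $c'\le1/8$ this is at most $0.15\,\Theta_E$. The fit of \cite{bcvw} gives
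$0.57\,\Theta_E$, and the leading order values used in \cite{gs} give more than
$2\Theta_E$. This matrix element depends strongly on the scheme and scale, so
the test is not decisive. It does warn that (C) may underestimate the
two-field terms. A larger $c'$ would change only the $\chi_0$ and $\chi_2$
rates, and would relax the lower limit in eq.\ (\ref{photo}).
Eqs.\ (\ref{resF}) and (\ref{lower}) survive any failure of (C).

In summary, the sub-leading matrix elements which produce the $\chi_1$ in gluon
fusion need not be treated as free parameters. In the regime of potential
NRQCD, those with one soft field are fixed by the matrix elements of the
$J/\psi$, and give a lower bound on the $\chi_1$ cross section at every $\xf$.
For Gaussian fields the remainder is fixed to within one part in seven, and the
ratio $3/5$ is an upper bound. The small $\chi_1$ yield predicted for
non-diffractive, almost elastic photo-production offers the most direct test.

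\end{document}
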